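\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\renewcommand{\phi}{\varphi}
\newcommand{\cp}{\trianglelefteqslant}
\newcommand{\fleq}{\preccurlyeq}
\newcommand{\fmeet}{\curlywedge}
\newcommand{\bd}{\blacklozenge}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

\title{The Scope of Sahlqvist Correspondence Beyond Distributivity}
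\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a converse to the Sahlqvist theorem for weak positive modal logic. A formula without $\bot$ yields a first-order condition on modal L-frames with every consequent if and only if it is equivalent to a Sahlqvist antecedent. This property is decidable, whereas it is undecidable whether a given consequence pair defines an elementary class. On frames in which each state has a least successor, we remove the Sahlqvist restriction altogether. Consequently every weak positive modal logic is complete with respect to an elementary class of frames.
\end{abstract}

%=====================================================================
\section{Introduction}

Correspondence theory asks which modal axioms express first-order properties of frames. Sahlqvist's theorem \cite{Sah75} gives a sufficient condition: an implication with a positive consequent has a first-order correspondent if its antecedent has a suitable shape. Some restriction is needed, because the McKinsey axiom has no correspondent \cite{vB75,Gol75}. Moreover, Chagrova \cite{Cha91} showed that no algorithm recognises the axioms that have one.

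In the absence of distributivity, the answer depends on the choice of semantics. Conradie and Palmigiano \cite{CP19} developed a correspondence theory based on canonical extensions. Bezhanishvili, Dmitrieva, de Groot and Moraschini \cite{BDGM} introduced \emph{weak positive modal logic}, and interpreted it in semilattices with a binary relation, called \emph{modal L-frames}. They proved that every weak positive modal logic is $\Pi_1$-persistent, hence frame complete, and that a consequence pair $\phi\cp\psi$ has a first-order correspondent whenever $\phi$ is a Sahlqvist antecedent. Later work includes a characterisation of the propositional fragment within first-order logic \cite{dG24}, interpolation theorems \cite{ABL26}, and an alternative semantics based on covers \cite{dGV26}. As far as we know, the correspondence theorem itself has not been improved. This paper determines how far it extends.

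We first change the class of frames. Call a modal L-frame \emph{grounded} if every state has a least successor. This is a first-order condition, and it holds in all the dual frames used for completeness in \cite{BDGM}. On grounded frames \emph{every} consequence pair has a first-order correspondent (Theorem~\ref{thm:grounded}). Thus frame completeness can be strengthened to completeness with respect to an elementary class, for every logic. The proof is short.

Our main result concerns the class of all modal L-frames, where we turn the Sahlqvist theorem into an equivalence (Theorem~\ref{thm:main}). Let $\phi$ be a formula in which $\bot$ does not occur. Then all pairs $\phi\cp\psi$ have first-order correspondents if and only if $\phi$ is equivalent to a Sahlqvist antecedent. It suffices to test one explicit consequent, which depends only on the letters and the modal depth of $\phi$, and the condition is decidable. The corresponding question about a single pair behaves differently: we show that it is undecidable whether a pair defines an elementary class (Theorem~\ref{thm:undec}).

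To refute first-order definability we follow van Benthem \cite{vB75} and pass from an uncountable frame to a countable elementary subframe. The difficulty is to do so uniformly, for every antecedent outside the Sahlqvist class. For this we analyse the free modal lattice, using the methods of Whitman \cite{Whi41} and Day \cite{Day70}. We show that such an antecedent can be satisfied in uncountably many essentially different ways at a state of a countable frame. This step is related in spirit to van Benthem's syntactic description of the first-order conditions with the intersection property \cite{vB05}. The undecidability result is a reduction from a theorem of Freese \cite{Fre80} on modular lattices.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}

We recall what we need from \cite{BDGM}, and then describe a convenient way of constructing frames.

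\subsection{Modal Lattices and Modal L-frames}

Formulae are built from a countably infinite set $\Prop$ of letters using $\top,\bot,\wedge,\vee,\Box,\Diamond$. A \emph{consequence pair} is an expression $\phi\cp\psi$. A \emph{lattice term} is a term in $\wedge$ and $\vee$ only.

\begin{definition}
A \emph{modal lattice} is a bounded lattice with monotone maps $\Box,\Diamond$ such that
\[
\Box\top=\Diamond\top=\top,\qquad \Box(a\wedge b)=\Box a\wedge\Box b,\qquad \Diamond a\wedge\Box b\le\Diamond(a\wedge b).
\]
The last law is called \emph{Dunn's axiom}. The logic $\mathcal L(\Gamma)$ consists of the pairs that hold, as inequalities, in all modal lattices validating the set of pairs $\Gamma$.
\end{definition}

This agrees with the axiomatic definition by \cite[Theorem~4.13]{BDGM}. We write $F$ for the free modal lattice on $\Prop$, and we use formulae as names for its elements. Two formulae are \emph{equivalent} if they are equal in $F$. In every modal lattice we have $\Box a\le\Diamond a$, and
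\begin{equation}\label{eq:box}
t(\Box a_1,\dots,\Box a_r)\le\Box\, t(a_1,\dots,a_r)\quad\text{for every lattice term }t.
\end{equation}
A formula is \emph{$\bot$-free} if $\bot$ does not occur in it. Such a formula takes the value $\top$ when all its letters do.

\begin{definition}
A \emph{modal L-frame}, or \emph{frame}, is a meet-semilattice $(X,1,\fmeet)$ with top $1$ and order $\fleq$, together with a relation $R$ such that:
\begin{enumerate}
\item[(F1)] if $x\fleq y$ and $yRz$, then $xRw$ for some $w\fleq z$;
\item[(F2)] if $x\fleq y$ and $xRw$, then $yRz$ for some $z$ with $w\fleq z$;
\item[(F3)] if $(x\fmeet y)Rz$, then $v\fmeet w\fleq z$ for some $v,w$ with $xRv$ and $yRw$;
\item[(F4)] if $xRv$ and $yRw$, then $(x\fmeet y)R(v\fmeet w)$;
\item[(F5)] $1Rx$ if and only if $x=1$.
\end{enumerate}
\end{definition}

Write $R[x]=\{y\mid xRy\}$. A valuation sends letters to nonempty filters. The constant $\bot$ holds only at $1$, and $\phi\vee\psi$ holds at $x$ if $y\fmeet z\fleq x$ for some $y\Vdash\phi$ and $z\Vdash\psi$. The other connectives have their Kripke clauses. All truth sets are filters, and the filters form a modal lattice, the \emph{complex algebra}, which validates the same pairs as the frame.

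A pair $\phi\cp\psi$ is \emph{valid at} $x$ if $x\Vdash\phi$ implies $x\Vdash\psi$ under every valuation. A \emph{local correspondent} is a first-order formula in $1,\fmeet,R$ that defines, in every frame, the set of states where the pair is valid. A \emph{boxed atom} is a formula $\Box^kp$ with $k\ge0$. A \emph{Sahlqvist antecedent} is built from boxed atoms, $\top$ and $\bot$ using $\wedge,\vee,\Diamond$.

\begin{theorem}[{\cite[Sections~4.3--4.5]{BDGM}}]\label{thm:old}\leavevmode
\begin{enumerate}
\item The filters of a modal lattice $A$ form a frame, where $\fleq$ is inclusion and $xRy$ iff $\Box^{-1}(x)\subseteq y\subseteq\Diamond^{-1}(x)$. We always have $xR\,\Box^{-1}(x)$, and this frame validates the same pairs as $A$.
\item If $\phi$ is a Sahlqvist antecedent, then every pair $\phi\cp\psi$ has a local correspondent.
\end{enumerate}
\end{theorem}

\subsection{Frames from Algebras}

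\begin{definition}
A modal lattice is \emph{admissible} if it is an algebraic lattice, $\Box$ preserves all meets, and $\Diamond$ preserves directed joins. We write $\bd$ for the left adjoint of $\Box$.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $L$ be admissible. Let $X(L)$ be its set of compact elements, with $1=\bot$, $\fmeet=\vee$ and
\[
xRy\quad\text{iff}\quad y\le\bd x\text{ and }x\le\Diamond y.
\]
Then $X(L)$ is a frame whose complex algebra is isomorphic to $L$.
\end{lemma}
\begin{proof}
Since $L$ is algebraic, $a\mapsto\{x\in X(L)\mid x\le a\}$ is an order isomorphism onto the filters of $X(L)$. Let $x$ be compact. If $x\le\Diamond a$, then $x\le\Diamond a\wedge\Box\bd x\le\Diamond(a\wedge\bd x)$. By continuity of $\Diamond$ we obtain
\begin{equation}\label{eq:dia}
x\le\Diamond a\quad\text{iff}\quad xRy\text{ for some compact }y\le a.
\end{equation}
In particular $R[x]\ne\emptyset$. Also $R[x]$ is upward closed among the compact elements below $\bd x$, so it is directed with join $\bd x$. Hence $x\le\Box a$ iff every $y\in R[x]$ is below $a$. So the isomorphism preserves both modalities.

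Conditions (F1) and (F3) follow from this description of $R[x]$, compactness of $z$, and the fact that $\bd$ preserves joins. Condition (F2) follows from \eqref{eq:dia}, (F4) from monotonicity, and (F5) from $\bd\bot=\bot$.
\end{proof}

We use the L\"owenheim--Skolem theorem in the following standard form.

\begin{lemma}\label{lem:LS}
Let $\mathcal S$ be a family of countable substructures of a frame $X$, closed under unions of ascending $\omega$-chains. If every countable subset of $X$ lies in a member of $\mathcal S$, then some member is an elementary substructure of $X$.
\end{lemma}
\begin{proof}
Take the union of an ascending chain that alternates between countable elementary substructures of $X$ and members of $\mathcal S$.
\end{proof}

%=====================================================================
\section{Correspondence on Grounded Frames}

In this section we show that one first-order condition on frames makes the shape of the antecedent irrelevant.

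\begin{definition}
A frame is \emph{grounded} if every set $R[x]$ has a $\fleq$-least element.
\end{definition}

Each $R[x]$ is nonempty by (F1) and (F5), and closed under $\fmeet$ by (F4). So finite frames are grounded. So are the frames of Theorem~\ref{thm:old}(1).

Call a valuation \emph{principal} if all its values are principal filters. For a formula $\chi$ in the letters $p_1,\dots,p_n$, writing out the truth clauses gives a first-order formula $\st_\chi(x,z_1,\dots,z_n)$ which says that $x\Vdash\chi$ under the valuation $p_i\mapsto\up z_i$.

\begin{theorem}\label{thm:grounded}
On grounded frames, every consequence pair $\phi\cp\psi$ in the letters $p_1,\dots,p_n$ has the local correspondent
\[
\forall z_1\cdots\forall z_n\big(\st_\phi(x,z_1,\dots,z_n)\to\st_\psi(x,z_1,\dots,z_n)\big).
\]
\end{theorem}
\begin{proof}
We show by induction on $\phi$ that if $x\Vdash\phi$ under $V$, then $x\Vdash\phi$ under some principal valuation $V'\subseteq V$. For a letter $p$, send $p$ to $\up x$ and the other letters to $\{1\}$. For constants, send all letters to $\{1\}$. For $\wedge$ and $\vee$, take the pointwise join of the two valuations given by induction, which is principal because $\up z\vee\up z'=\up(z\fmeet z')$. For $\Diamond\theta$, apply the induction hypothesis at a witness. For $\Box\theta$, apply it at the least successor of $x$. Since truth sets are upward closed, all successors then satisfy $\theta$ under $V'$.

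The displayed formula expresses validity at $x$ for principal valuations. If it holds and $x\Vdash\phi$ under $V$, then $x\Vdash\psi$ under $V'$, hence under $V$ by monotonicity. The converse is immediate.
\end{proof}

\begin{corollary}
Every logic $\mathcal L(\Gamma)$ is sound and complete with respect to an elementary class of frames. If $\Gamma$ is finite, the class is defined by one sentence.
\end{corollary}
\begin{proof}
Take the grounded frames validating $\Gamma$. Apply Theorem~\ref{thm:grounded} for elementarity and Theorem~\ref{thm:old}(1) for completeness.
\end{proof}

\begin{example}
Write $f(x)$ for the least successor of $x$. On grounded frames, the McKinsey pair $\Box\Diamond p\cp\Diamond\Box p$ corresponds to
\[
\forall z\big(f(x)Rz\to\exists y(xRy\wedge z\fleq f(y))\big).
\]
By contrast, the McKinsey axiom is not first-order even on finite Kripke frames \cite{vBCY26}.
\end{example}

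%=====================================================================
\section{The Free Modal Lattice}

We describe the order of $F$. We then use this description to recognise the formulae that are equivalent to Sahlqvist antecedents.

\subsection{Entailment}

\begin{lemma}\label{lem:ext}
Let $Q$ be a bounded lattice and $b,d:F\to Q$ monotone maps that preserve $\top$ and satisfy $b(\alpha\wedge\beta)=b(\alpha)\wedge b(\beta)$ and $d(\alpha)\wedge b(\beta)\le d(\alpha\wedge\beta)$. Then every map $\Prop\to Q$ extends to a bounded lattice homomorphism $h:F\to Q$ with $h(\Box\alpha)=b(\alpha)$ and $h(\Diamond\alpha)=d(\alpha)$.
\end{lemma}
\begin{proof}
The lattice $Q\times F$ is a modal lattice with $\Box(u,\alpha)=(b(\alpha),\Box\alpha)$ and $\Diamond(u,\alpha)=(d(\alpha),\Diamond\alpha)$. Extend $p\mapsto(h(p),p)$ to a homomorphism on $F$. Its second component is the identity, so its first component is as required.
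\end{proof}

\begin{definition}
For each formula $\gamma$, define a formula $\bd\gamma$ and a finite set of formulae $D(\gamma)$ by recursion:
\[
\begin{array}{c|c|c}
\gamma&\bd\gamma&D(\gamma)\\ \hline
p\text{ or }\top&\top&\{\top\}\\
\bot&\bot&\{\bot\}\\
\Box\delta&\delta&\{\delta\}\\
\Diamond\delta&\top&\{\delta\}\\
\alpha\wedge\beta&\bd\alpha\wedge\bd\beta&\{\eta\wedge\bd\beta\mid\eta\in D(\alpha)\}\cup\{\bd\alpha\wedge\eta\mid\eta\in D(\beta)\}\\
\alpha\vee\beta&\bd\alpha\vee\bd\beta&\{\eta\vee\eta'\mid\eta\in D(\alpha),\ \eta'\in D(\beta)\}
\end{array}
\]
\end{definition}

By induction on $\gamma$, all $\eta\in D(\gamma)$ satisfy
\begin{equation}\label{eq:easy}
\gamma\le\Box\bd\gamma,\qquad\gamma\le\Diamond\eta,\qquad\eta\le\bd\gamma.
\end{equation}
The formulae $\bd\gamma$ and $\eta$ use only letters of $\gamma$, and they are $\bot$-free if $\gamma$ is. They are no longer than $\gamma$, and strictly shorter if $\gamma$ contains a modality. We call a formula \emph{basic} if it is $\top$, a letter, or of the form $\Box\delta$ or $\Diamond\delta$.

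\begin{proposition}\label{prop:free}
The following hold in $F$.
\begin{enumerate}
\item For each letter $p$ there is a lattice homomorphism $h_p:F\to\{0,1\}$ with $h_p(\gamma)=0$ iff $\gamma\le p$.
\item $\gamma\le\Box\chi$ iff $\bd\gamma\le\chi$.
\item $\gamma\le\Diamond\chi$ iff $\eta\le\chi$ for some $\eta\in D(\gamma)$.
\item If $\gamma=\gamma_1\wedge\dots\wedge\gamma_k\le\chi_1\vee\chi_2$, then $\gamma\le\chi_1$, or $\gamma\le\chi_2$, or $\gamma_j\le\chi_1\vee\chi_2$ for some $\gamma_j$ that is not basic.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply Lemma~\ref{lem:ext} with $b=d=1$, sending $p$ to $0$ and the other letters to $1$. If $\gamma\le p$, then $h_p(\gamma)=0$. The converse follows by induction on $\gamma$.

(2) and (3). The implications from right to left follow from \eqref{eq:easy}. For the others, let $Q$ consist of the pairs $(u,U)$, where $u\in F$ and $U$ is a nonempty upset of $F$ closed under $c\mapsto c\wedge u$. Put $(u,U)\le(u',U')$ iff $u\le u'$ and $U\supseteq U'$. This is a lattice with bounds $(\bot,F)$ and $(\top,\{\top\})$, and
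\begin{align*}
(u,U)\vee(u',U')&=(u\vee u',\,U\cap U'),\\
(u,U)\wedge(u',U')&=(u\wedge u',\,\up\{c\wedge u\wedge u'\mid c\in U\cup U'\}).
\end{align*}
The maps $b(\alpha)=(\alpha,\up\alpha)$ and $d(\alpha)=(\top,\up\alpha)$ satisfy the hypotheses of Lemma~\ref{lem:ext}, since $d(\alpha)\wedge b(\beta)=(\beta,\up(\alpha\wedge\beta))$. Send all letters to the top. By induction and \eqref{eq:easy}, the resulting homomorphism is $h(\gamma)=(\bd\gamma,\up D(\gamma))$. Both implications now follow from monotonicity of $h$.

(4) We adapt Day's proof of Whitman's condition \cite{Day70}. Suppose that all the alternatives fail, and let $C$ be the interval $[\gamma,\chi_1\vee\chi_2]$. Let $F[C]=(F\setminus C)\cup(C\times\{0,1\})$ be Day's doubled lattice, with projection $\pi:F[C]\to F$. Its order is $\xi\le\zeta$ iff $\pi\xi\le\pi\zeta$ and, when both lie in $C\times\{0,1\}$, their second coordinates are in this order too. The map $\pi$ is a bounded lattice homomorphism.

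Write $\alpha^+$ for the greatest preimage of $\alpha$. The map $\alpha\mapsto\alpha^+$ is right adjoint to $\pi$, so it preserves finite meets. Lemma~\ref{lem:ext} therefore gives a bounded lattice homomorphism $h:F\to F[C]$ with $h(\alpha)=\alpha^+$ for all basic $\alpha$. The basic formulae generate $F$ as a bounded lattice, so $\pi h$ is the identity.

Each $\gamma_j$ is basic or lies outside $C$. In both cases $h(\gamma_j)=\gamma_j^+$, whence $h(\gamma)=(\gamma,1)$. As $\chi_1,\chi_2\notin C$, we have $h(\chi_1\vee\chi_2)=(\chi_1\vee\chi_2,0)$. This contradicts monotonicity of $h$.
\end{proof}

Splitting all outer conjunctions of $\gamma$ gives its \emph{conjuncts}. Each of these is basic, $\bot$, or a disjunction.

The finite model property is raised as a question in \cite{BDGM}, and it has been studied for lattice-based modal logics by Lemal \cite{Lem24}. We derive it here, without a claim of priority, because we need decidability.

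\begin{corollary}\label{cor:fmp}
For every $\phi$ there is a finite frame that refutes all pairs $\phi\cp\psi$ with $\phi\not\le\psi$. In particular, the order of $F$ is decidable.
\end{corollary}
\begin{proof}
Let $\Sigma$ be the finite set of formulae that use only letters of $\phi$ and are no longer than $\phi$. Put $\chi\sim\chi'$ if the same members of $\Sigma$ lie below $\chi$ and $\chi'$. This equivalence relation has finite index and respects $\wedge$. It respects $\Box$ and $\Diamond$ by Proposition~\ref{prop:free}(2,3).

Suppose that $\chi_1\sim\chi_1'$, $\chi_2\sim\chi_2'$ and $\gamma\le\chi_1\vee\chi_2$ with $\gamma\in\Sigma$. By Proposition~\ref{prop:free}(4), either $\gamma$ is below some $\chi_j$, or it has a conjunct $\bot$, or it has a conjunct $\alpha\vee\beta$ with $\alpha,\beta\le\chi_1\vee\chi_2$. Induction on the length of $\gamma$ gives $\gamma\le\chi_1'\vee\chi_2'$. So $\sim$ is a congruence.

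The finite modal lattice $F/{\sim}$ is admissible, and $\phi\sim\phi\wedge\psi$ implies $\phi\le\psi$. Now apply Lemma~\ref{lem:frame}. Decidability follows because modal lattices are finitely axiomatised.
\end{proof}

\subsection{Recognising Sahlqvist Antecedents}

\begin{proposition}\label{prop:decide}
It is decidable whether a $\bot$-free formula is equivalent to a Sahlqvist antecedent.
\end{proposition}
\begin{proof}
For $\bot$-free $\gamma$, define $\gamma^\dagger$ by recursion on length as the conjunction of:
\begin{itemize}
\item all boxed atoms $\Box^kp$ with $\gamma\le\Box^kp$;
\item all $\Diamond\eta^\dagger$ with $\eta\in D(\gamma)$, provided that $\gamma$ contains a modality;
\item all $\alpha^\dagger\vee\beta^\dagger$ such that $\alpha\vee\beta$ is a conjunct of $\gamma$.
\end{itemize}
The empty conjunction is $\top$. In the first item $\bd^k\gamma\le p$, so $p$ occurs in $\gamma$ and $k$ is at most the modal depth of $\gamma$. Thus $\gamma^\dagger$ is a computable Sahlqvist antecedent, and $\gamma\le\gamma^\dagger$.

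We claim that $\gamma\le\sigma$ implies $\gamma^\dagger\le\sigma$ for every Sahlqvist antecedent $\sigma$. Use induction on $\sigma$, with an inner induction on the length of $\gamma$. Boxed atoms, $\top$ and conjunctions are immediate, and $\sigma=\bot$ is impossible. Disjunctions follow from Proposition~\ref{prop:free}(4) applied to the conjuncts of $\gamma$. Diamonds follow from Proposition~\ref{prop:free}(3): if $\gamma$ has no modality, then every $\eta\in D(\gamma)$ is equivalent to $\top$, and so is $\sigma$.

Hence $\gamma$ is equivalent to a Sahlqvist antecedent iff $\gamma^\dagger\le\gamma$.
\end{proof}

\begin{example}
Up to equivalence, $(\Box\Diamond p)^\dagger=\Diamond\Diamond p$ and $(\Box(p\vee q))^\dagger=\Diamond(p\vee q)$. By Proposition~\ref{prop:free}(2), neither $\Box\Diamond p$ nor $\Box(p\vee q)$ passes the test. The formula $\Box(\Diamond p\wedge\Box p)$ does, being equivalent to $\Box\Box p$.
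\end{example}

%=====================================================================
\section{A Converse to Sahlqvist Correspondence}

We now return to arbitrary frames. For $n,N\ge1$, put $d_i=(n+i)(N+1)$ and
\[
\psi_{n,N}=\Diamond\bigwedge_{i=1}^n\Box^{d_i}(p_i\vee\Diamond\bot).
\]

\begin{theorem}\label{thm:main}
Let $\phi$ be a $\bot$-free formula of modal depth less than $N$, with letters among $p_1,\dots,p_n$. The following are equivalent, and it is decidable whether they hold.
\begin{enumerate}
\item $\phi$ is equivalent to a Sahlqvist antecedent.
\item Every pair $\phi\cp\psi$ has a local correspondent.
\item The class of frames validating $\phi\cp\psi_{n,N}$ is closed under elementary equivalence.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:old}(2) gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is immediate, and decidability is Proposition~\ref{prop:decide}. We prove (3)$\Rightarrow$(1) in three stages. Section~\ref{ss:copies} contains a syntactic lemma. Section~\ref{ss:many} uses it to find many valuations satisfying $\phi$. Section~\ref{ss:test} builds a frame that has to record all of them in order to validate $\phi\cp\psi_{n,N}$.

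\subsection{Copies of Proposition Letters}\label{ss:copies}

Fix an injection $(p,i)\mapsto p^i$ from $\Prop\times\omega$ to $\Prop$. Let $\delta^i$ be the result of replacing each letter $p$ in $\delta$ by $p^i$. For $m\ge1$, put
\[
\delta^{[m]}=\delta^0\wedge\dots\wedge\delta^{m-1},
\]
and let $\theta^{(m)}$ be the result of replacing each letter $p$ in $\theta$ by $p^{[m]}$.

To \emph{erase} copy $i$ is to substitute $\top$ for all letters $p^i$. Suppose that $\delta$ is $\bot$-free and that we erase $e<m$ of the first $m$ copies. Up to equivalence and renumbering, this turns $\delta^{[m]}$ into $\delta^{[m-e]}$ and $\theta^{(m)}$ into $\theta^{(m-e)}$.

The next lemma says that the only information shared by many independent copies of a formula is carried by boxed atoms.

\begin{lemma}\label{lem:copies}
Let $t(u_1,\dots,u_r)$ be a lattice term in which each variable occurs once, and let $\delta_1,\dots,\delta_r,\theta$ be $\bot$-free. Suppose that
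\[
t(\delta_1^{[m]},\dots,\delta_r^{[m]})\le\theta^{(m)}\quad\text{for infinitely many }m.
\]
Then there are finite, possibly empty, conjunctions of boxed atoms $\rho_k\ge\delta_k$ with $t(\rho_1,\dots,\rho_r)\le\theta$.
\end{lemma}
\begin{proof}
Write $\xi_m$ for the left-hand side. We use induction on $\theta$, with an inner induction on $t$. The case $\theta=\top$ is trivial. If $\theta$ is a conjunction, conjoin the two choices of each $\rho_k$.

\medskip\noindent\emph{Case $\theta=p$.} Erasing all copies but one gives $t(\bar\delta)\le p$. Let $\rho_k=p$ if $\delta_k\le p$, and $\rho_k=\top$ otherwise. Then $h_p(\rho_k)=h_p(\delta_k)$, so $t(\bar\rho)\le p$ by Proposition~\ref{prop:free}(1).

\medskip\noindent\emph{Case $\theta=\Box\theta'$.} For infinitely many $m$ we have
\begin{equation}\label{eq:step}
\bd\xi_m=t\big((\bd\delta_1)^{[m]},\dots,(\bd\delta_r)^{[m]}\big)\le\theta'^{(m)}.
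\end{equation}
Induction gives $\rho_k'\ge\bd\delta_k$ with $t(\bar\rho')\le\theta'$. Let $\rho_k$ be $\Box\rho_k'$, written as a conjunction of boxed atoms. Then $\delta_k\le\rho_k$, and $t(\bar\rho)\le\Box\theta'$ by \eqref{eq:box}.

\medskip\noindent\emph{Case $\theta=\Diamond\theta'$.} We first show that for each $\eta\in D(\xi_m)$ there is a set of at most $r$ copies whose erasure makes $\eta$ equivalent to $\bd\xi_m$. If $t$ is a variable, then $\eta$ arises from $\bd\xi_m$ by replacing one $\bd\delta_1^i$ by a member of $D(\delta_1^i)$. Both formulae become $\top$ when copy $i$ is erased. If $t$ is a meet, use the set for the side from which $\eta$ is chosen. If $t$ is a join, use the union of the two sets.

Now let $m>r$ and $\xi_m\le\Diamond\theta'^{(m)}$. By Proposition~\ref{prop:free}(3), some $\eta\in D(\xi_m)$ is below $\theta'^{(m)}$. After erasure we get $\bd\xi_{m'}\le\theta'^{(m')}$ for some $m'\ge m-r$. So \eqref{eq:step} again holds for infinitely many $m$, and the previous case gives $t(\bar\rho)\le\Box\theta'\le\Diamond\theta'$.

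\medskip\noindent\emph{Case $\theta=\theta_1\vee\theta_2$.} If, for some $j$, we have $\xi_m\le\theta_j^{(m)}$ for infinitely many $m$, use the outer induction. Otherwise there are infinitely many $m\ge2$ for which $\xi_m$ is below $\theta^{(m)}$ but below neither disjunct.

If $t=t_1\vee t_2$, apply the inner induction to $t_1$ and $t_2$, which have disjoint variables. If $t=t_1\wedge t_2$, Proposition~\ref{prop:free}(4) shows that one of $t_1,t_2$ satisfies the hypothesis of the lemma. Apply the inner induction to it, and let the remaining $\rho_k$ be $\top$. If $t$ is a variable, Proposition~\ref{prop:free}(4) gives $\delta_1^i\le\theta^{(m)}$ for some $i<m$. Substitute $\top$ for the letters of copy $i$ and $\bot$ for those of the other copies. Since $m\ge2$, this yields $\top\le\theta(\bot,\dots,\bot)\le\theta$, so $\rho_1=\top$ works.
\end{proof}

\subsection{Uncountably Many Valuations}\label{ss:many}

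Assignments of $p_1,\dots,p_n$ in a modal lattice $L$ are identified with elements of $L^n$, ordered pointwise. We write $\chi(V)$ for the value of $\chi$ under $V$.

\begin{proposition}\label{prop:many}
Let $\phi(p_1,\dots,p_n)$ be $\bot$-free and not equivalent to a Sahlqvist antecedent. Then there are an admissible $L$ and a compact $x\in L$ such that:
\begin{enumerate}
\item $L$ has countably many compact elements and satisfies $\Diamond\bot=\bot$;
\item for every countable subset $\mathcal C$ of $\mathcal V=\{V\in L^n\mid x\le\phi(V)\}$, some $V\in\mathcal V$ lies above no member of $\mathcal C$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the algebra.} Let $F_+\subseteq F$ consist of the elements named by $\bot$-free formulae. Let $M$ be the lattice of ideals of $F_+$, including the empty ideal, with
\[
\Box I=\{\gamma\in F_+\mid\bd\gamma\in I\},\qquad
\Diamond I=\{\gamma\in F_+\mid\gamma\le\Diamond\alpha\text{ for some }\alpha\in I\}.
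\]
By Proposition~\ref{prop:free}(2), $\bd$ is well defined on $F_+$. The operator $\Box$ preserves intersections, and $\Diamond$ preserves directed unions and the top. Dunn's axiom holds because $\gamma\le\Diamond\alpha$ implies $\gamma\le\Diamond(\alpha\wedge\bd\gamma)$. So $M$ is admissible. The map $\alpha\mapsto\dn\alpha$ from $F_+$ to $M$ preserves $\top,\wedge,\vee,\Box,\Diamond$.

For $m\ge1$, Lemma~\ref{lem:ext} gives a lattice homomorphism $\ell_m:F\to F$ with
\[
\ell_m(\Box\delta)=\delta^{[m]},\qquad\ell_m(p)=\ell_m(\Diamond\delta)=\top.
\]
It maps $F_+$ into $F_+$. The preimage map $\ell_m^{-1}:M\to M$ preserves all intersections.

Let $L$ be the product of copies of the lattice $M$ indexed by a symbol $*$ and by all pairs $(m,k)$ with $m\ge1$ and $k\in\omega$. Let $\Diamond$ act coordinatewise. Let $\Box$ act coordinatewise, except that
\[
(\Box a)_*=\Box a_*\cap\bigcap_{m,k}\ell_m^{-1}(a_{m,k}).
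\]
This operator preserves all meets. It lies below the coordinatewise box, so Dunn's axiom still holds. Thus $L$ is admissible. Its compact elements are the finitely supported tuples of principal or empty ideals, so (1) holds. Let $x_*=\dn\phi$, and let the other coordinates of $x$ be empty.

\medskip\noindent\emph{Step 2: some members of $\mathcal V$.} For a function $g$ with $g(m,k)<m$, define $V_g$ by assigning to $p$ the tuple with $\dn p$ at $*$ and $\dn p^{g(m,k)}$ at $(m,k)$. For $\bot$-free $\chi$, induction gives
\[
\chi(V_g)_*=\dn\chi,\qquad\chi(V_g)_{m,k}=\dn\chi^{g(m,k)}.
\]
For the box case, note that $\gamma\le\Box\theta$ implies $\ell_m(\gamma)\le\theta^{[m]}\le\theta^{g(m,k)}$. Hence $V_g\in\mathcal V$.

\medskip\noindent\emph{Step 3: no member of $\mathcal V$ is too small.} Fix $k$. We claim that no $U\in\mathcal V$ satisfies
\begin{equation}\label{eq:small}
p(U)_*\subseteq\dn p\quad\text{and}\quad p(U)_{m,k}\subseteq\dn p^i\qquad\text{for all }p\in\{p_1,\dots,p_n\}\text{ and all }i<m.
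\end{equation}
Suppose that $U$ does. The projection to $(m,k)$ is a homomorphism, so $\theta(U)_{m,k}\subseteq\dn\theta^{(m)}$ for all $\bot$-free $\theta$ in these letters. We show by induction on $\bot$-free $\chi$ that for each $\gamma\in\chi(U)_*$ there is a Sahlqvist antecedent $\sigma$ with $\gamma\le\sigma\le\chi$.

For a letter or $\top$, take $\sigma=\chi$. The cases $\wedge,\vee,\Diamond$ follow because Sahlqvist antecedents are closed under these connectives. Let $\chi=\Box\theta$. Then $\ell_m(\gamma)\le\theta^{(m)}$ for all $m$. Write $\gamma=t(\gamma_1,\dots,\gamma_r)$, where the $\gamma_j$ are basic and $\bot$-free, and each variable of the lattice term $t$ occurs once. Let $\delta_j=\delta$ if $\gamma_j=\Box\delta$, and $\delta_j=\top$ otherwise. Then $\gamma_j\le\Box\delta_j$ and $\ell_m(\gamma)=t(\delta_1^{[m]},\dots,\delta_r^{[m]})$. Lemma~\ref{lem:copies} and \eqref{eq:box} give
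\[
\gamma\le t(\Box\rho_1,\dots,\Box\rho_r)\le\Box\theta,
\]
and the middle formula is equivalent to a Sahlqvist antecedent. This completes the induction. Taking $\gamma=\chi=\phi$ contradicts the assumption on $\phi$.

\medskip\noindent\emph{Step 4: diagonalisation.} Let $U_0,U_1,\ldots\in\mathcal V$. For each $k$, the assignment $U_k$ violates \eqref{eq:small}. If it violates the first inclusion, it lies below no $V_g$. Otherwise choose $m$ and $i$ for which it violates the second, and put $g(m,k)=i$. Let all other values of $g$ be $0$. Then $U_k\not\le V_g$ for every $k$.
\end{proof}

\subsection{The Test Consequent}\label{ss:test}

We attach to $L$ one long path for each assignment. The paths are too long for $\phi$ to inspect, but $\psi_{n,N}$ can read the assignments from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3)$\Rightarrow$(1)]
Suppose that (1) fails. Take $L$, $x$ and $\mathcal V$ from Proposition~\ref{prop:many}, and abbreviate $\psi=\psi_{n,N}$.

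\medskip\noindent\emph{Step 1: unravelling.} Let $H=L^{N+1}$, with elements $a=(a_0,\dots,a_N)$ and
\[
\Box a=(\Box a_1,\dots,\Box a_N,\top),\qquad\Diamond a=(\Diamond a_1,\dots,\Diamond a_N,\top).
\]
This is admissible, with $\bd a=(\bot,\bd a_0,\dots,\bd a_{N-1})$. For $U=(U_1,\dots,U_n)\in H^n$, define $U^*\in L^n$ by $U_i^*=\bigvee_{j<N}(U_i)_j$. In computing $\phi(U)_0$, an occurrence of $p_i$ at modal depth $j$ receives the value $(U_i)_j$. As the depth of $\phi$ is less than $N$, we get
\begin{equation}\label{eq:star}
\phi(U)_0\le\phi(U^*).
\end{equation}

\noindent\emph{Step 2: attaching paths.} Let $\U\subseteq H^n$ contain the top assignment. Put $W=\U\times\{1,\dots,d_n\}$ and $T=\U\times\{1\}$. On the algebraic lattice $B_\U=H\times\mathcal P(W)$, define
\[
\bd(a,S)=\Big(\bd a\vee\bigvee\{U_i\mid(U,d_i)\in S,\ 1\le i\le n\},\ \ \{(U,j+1)\mid(U,j)\in S,\ j<d_n\}\cup T_a\Big),
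\]
where $T_a=T$ if $a_0\ne\bot$, and $T_a=\emptyset$ otherwise. This map preserves all joins. Let $\Box$ be its right adjoint. The $H$-component of $\Box(a,S)$ is $\Box a$ if $T\subseteq S$. Otherwise it is $\Box a$ with entry $0$ replaced by $\bot$. Next, put
\[
e(S)=\bigvee\{\phi(U)_0\mid(U,1)\in S\},\qquad
\Diamond(a,S)=\big(\Diamond a\wedge(e(S),\top,\dots,\top),\ W\big).
\]
This map preserves directed joins. It preserves $\top$ because $\phi$ is $\bot$-free and $\U$ contains the top assignment, so that $e(T)=\top$.

To verify Dunn's axiom for $\Diamond(a,S)\wedge\Box(b,S')$, only entry $0$ needs attention. That entry is $\bot$ unless $T\subseteq S'$, and in this case $e(S)=e(S\cap S')$. So the axiom follows from Dunn's axiom in $H$. Hence $B_\U$ is admissible.

\medskip\noindent\emph{Step 3: the value of $\psi$.} Consider any assignment $p_i\mapsto(V_i,S_i)$ in $B_\U$. We claim that $\psi$ takes the value $((c,\top,\dots,\top),W)$, where
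\begin{equation}\label{eq:psi}
c=\bigvee\{\phi(U)_0\mid U\in\U\text{ and }(U_i)_j\le(V_i)_j\text{ for all }i\text{ and all }j<N\}.
\end{equation}
Let $(a,S)$ be the value of $\bigwedge_i\Box^{d_i}(p_i\vee\Diamond\bot)$. If $b_0=\bot$, then $\bd^N(b,\emptyset)$ is the bottom element. As $d_i\ge N$, it follows that $a_j=\top$ for $j\ge1$, so $\Diamond a=\top$.

For any $b\in H$ and $1\le l\le d_1$, the element $\bd^l(b,\emptyset)$ has the form $(\bd^lb,S')$ with $S'\subseteq\U\times\{l\}$. In particular, its $H$-component is $\bot$ when $N<l\le d_1$. Now $\bd^{d_i}(\bot,\{(U,1)\})$ is the join of $(U_i,\emptyset)$, of the elements $\bd^{d_i-d_k}(U_k,\emptyset)$ for $k<i$, and of an element with $H$-component $\bot$. Since $N<d_i-d_k\le d_1$, its $H$-component is exactly $U_i$.

Because $\Diamond\bot=\bot$ in $L$, the value of $p_i\vee\Diamond\bot$ is $(V_i\vee(\bot,\dots,\bot,\top),W)$. By adjunction, $(U,1)\in S$ iff $(U_i)_j\le(V_i)_j$ for all $i$ and all $j<N$. Thus $e(S)=c$, which proves the claim.

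\medskip\noindent\emph{Step 4: validity when $\U=H^n$.} The $H$-components of $\Box(a,S)$ and $\Diamond(a,S)$ are below $\Box a$ and $\Diamond a$. So the $H$-component of the value of $\phi$ is below $\phi(V)$, computed in $H$. Taking $U=V$ in \eqref{eq:psi} gives $\phi(V)_0\le c$. Hence $B_{H^n}$ validates $\phi\cp\psi$.

\medskip\noindent\emph{Step 5: failure when $\U$ is countable.} Let $\mathcal C$ consist of those members of $\mathcal V$ that are finite joins of assignments $U^*$ with $U\in\U$, allowing the empty join. This set is countable, so some $V\in\mathcal V$ lies above none of its members. Use the assignment $p_i\mapsto((V_i,\dots,V_i),W)$ in $B_\U$.

If $\theta$ is $\bot$-free of depth at most $k\le N$, then its value $(a,S)$ satisfies
\[
a_j=\theta(V)\text{ for }j\le N-k,\qquad S\supseteq\U\times\{1,\dots,d_1-k\}.
\]
This follows by induction on $\theta$. In the modal cases the induction hypothesis gives $T\subseteq S$, so the $H$-components are computed as in $H$. Also $\bd(\bot,\{(U,j)\})=(\bot,\{(U,j+1)\})$ for $j<d_1$, which gives the inclusion for $\Box$. In particular, entry $0$ of the value of $\phi$ is $\phi(V)\ge x$.

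If $\phi\cp\psi$ were valid, then $x\le c$. By compactness, \eqref{eq:psi} and \eqref{eq:star}, there would be $U^1,\dots,U^r\in\U$ with each $(U^k)^*\le V$ and
\[
x\le\bigvee_k\phi(U^k)_0\le\phi\Big(\bigvee_k(U^k)^*\Big).
\]
Then $\bigvee_k(U^k)^*$ would be a member of $\mathcal C$ below $V$, a contradiction.

\medskip\noindent\emph{Step 6: the frames.} The states of $X(B_\U)$ are the pairs $(a,S)$ with $a$ compact and $S$ finite. On these states, $\bd$ and $\Diamond$ in $B_\U$ are obtained from the operations of $B_{H^n}$ by intersecting the second component with $W$. Therefore $X(B_\U)$ is a substructure of $X(B_{H^n})$, and it is countable when $\U$ is. By Lemma~\ref{lem:LS}, it is an elementary substructure for some countable $\U$. By Steps 4 and 5 and Lemma~\ref{lem:frame}, the larger frame validates $\phi\cp\psi$ and the smaller one does not. So (3) fails.
\end{proof}

\begin{remark}
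Replacing $\bot$ in $\psi_{n,N}$ by a fresh letter does not affect validity of the pair, by monotonicity. So Theorem~\ref{thm:main} also holds entirely within the $\bot$-free language. In that language, the Sahlqvist antecedents form the largest class of antecedents, up to equivalence, for which Theorem~\ref{thm:old}(2) is true.
\end{remark}

%=====================================================================
\section{Undecidability}

A pair whose antecedent is not Sahlqvist may still define an elementary class, because of its particular consequent. We show that such pairs cannot be recognised effectively. We use Freese's theorem \cite{Fre80} that the word problem for the free modular lattice on five generators is unsolvable. It implies that no algorithm decides, for lattice terms $s$ and $t$, whether $s\le t$ holds in all modular lattices.

\begin{theorem}\label{thm:undec}
It is undecidable whether the frames validating a given consequence pair form an elementary class, even for $\bot$-free pairs of modal depth one.
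\end{theorem}
\begin{proof}
Let $\mu=(u\vee v)\wedge(u\vee w)$ and $\mu'=u\vee(v\wedge(u\vee w))$, so that $\mu\cp\mu'$ is the modular law. Given lattice terms $s,t$ in letters other than $u,v,w,p,q$, consider
\begin{equation}\label{eq:pair}
\mu\wedge s\wedge\Box(p\vee q)\ \cp\ \mu'\wedge(t\vee\Box p\vee\Box q).
\end{equation}
We show that \eqref{eq:pair} defines an elementary class iff $s\le t$ holds in all modular lattices.

Substituting $\top$ for all letters except $u,v,w$ shows that \eqref{eq:pair} implies the modular law. If $s\le t$ holds in all modular lattices, then the modular law also implies \eqref{eq:pair}. In that case the class is elementary by Theorem~\ref{thm:old}(2).

Otherwise, choose a countable bounded modular lattice $A$ and a tuple $\bar a$ with $s(\bar a)\not\le t(\bar a)$. For a Boolean subalgebra $\B$ of $\mathcal P(\omega)$, let $A[\B]$ be the Boolean power, that is, the lattice of functions $f:\omega\to A$ with finite range and fibres in $\B$. Put $\supp f=\{k\mid f(k)\ne\bot\}$. Let $L_\B$ be the product of the lattice of nonempty ideals of $A[\B]$ with $\mathcal P(\omega)$, and define
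\[
\Box(I,S)=(\{f\in A[\B]\mid\supp f\subseteq S\},\ \omega),\qquad\Diamond(I,S)=\top.
\]
This is admissible. It is modular, since the ideal lattice of a modular lattice is modular. The states of $X(L_\B)$ can be identified with the pairs $(f,S)$ with $S$ finite, and $(f,S)R(f',S')$ iff $f'=\bot$ and $S'\subseteq\supp f$. So $X(L_\B)$ is a substructure of $X(L_{\mathcal P(\omega)})$. By Lemma~\ref{lem:LS}, it is an elementary substructure for some countable $\B$.

In $A[\mathcal P(\omega)]$, a function supported in $S\cup S'$ is the join of a function supported in $S$ and a function supported in $S'$. Thus $L_{\mathcal P(\omega)}$ validates $\Box(p\vee q)\cp\Box p\vee\Box q$, and hence \eqref{eq:pair}.

For countable $\B$, choose $S\subseteq\omega$ such that both $S$ and $\omega\setminus S$ meet every infinite member of $\B$. To obtain $S$, enumerate these members and pick two new points from each in turn, one for each side. Send $u,v,w$ to $\top$. Send $p$ and $q$ to $(\{\bot\},S)$ and $(\{\bot\},\omega\setminus S)$. Send the letter with value $a_i$ in $\bar a$ to $(I_i,\emptyset)$, where $I_i$ is the ideal generated by the constant function $a_i$.

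Then $\Box(p\vee q)=\top$, so the first component of the left side of \eqref{eq:pair} contains the constant function $s(\bar a)$. The first components of $\Box p$ and $\Box q$ contain only functions with finite support. So every function in the first component of the right side is below $t(\bar a)$ at all but finitely many places. Hence $L_\B$ refutes \eqref{eq:pair}, and the class is not elementary.
\end{proof}

%=====================================================================
\section{Conclusion}

The correspondence theorem of \cite{BDGM} has been sharpened in two ways. On grounded frames, which suffice for the completeness of every weak positive modal logic, it holds for all consequence pairs. On arbitrary frames, its hypothesis is necessary as well as sufficient for $\bot$-free antecedents. This classification is effective, and no effective classification of individual pairs exists. Several questions remain.

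\begin{description}
\item[Antecedents containing $\bot$.] Formulae without letters, such as $\Box\Diamond\bot$, give first-order conditions with every consequent. One may ask whether Theorem~\ref{thm:main} extends to all antecedents once these formulae are admitted as additional atoms. Our proof does not show this, since a conjunct $\Box^k\bot$ forbids the long paths of Section~\ref{ss:test}.

\item[Local definability.] The reduction in Theorem~\ref{thm:undec} uses modularity of the whole complex algebra. It does not settle whether the existence of a local correspondent is decidable.

\item[Complexity.] The sets $D(\gamma)$ can be exponentially large. We have not determined the complexity of entailment or of the test in Proposition~\ref{prop:decide}.
\end{description}

\end{document}
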